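\documentclass[twoside,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\iO}{\int_\Omega}
\newcommand{\hb}{\widehat\beta}
\newcommand{\hp}{\widehat\pi}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\CH}{C^0([0,T];H)}
\newcommand{\CV}{C^0([0,T];V_A^{-r})}
\newcommand{\HH}{H^1(0,T;H)}
\newcommand{\LHe}{L^2(0,T;H^\eta(\Omega))}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\quad}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\dist}{dist}

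\begin{document}

\title{Sharp asymptotics for a generalized Cahn--Hilliard system\\ with a fractional operator of vanishing order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the limit $\sigma\searrow0$ in a Cahn--Hilliard system governed by spectral powers $A^{2r}$ and $B^{2\sigma}$ of two selfadjoint operators, with a possibly nonsmooth potential $F$. For the viscous system, Colli, Gilardi and Sprekels obtained weak convergence along subsequences and identified the limit under a density assumption. We prove, without that assumption, that the whole family converges strongly. The limit involves a relaxed potential. We determine exactly when it agrees with the formal limit, and show that it differs from it for some $B$ whenever the potential is not quadratically bounded. For a class of operators containing the usual elliptic ones, we obtain an optimal error estimate and a first-order expansion. In the nonviscous case the threshold is the convexity of $F(s)+s^2/2$. Under conditions satisfied by the Dirichlet and Neumann Laplacians and the standard potentials, the solutions converge if this function is convex. Otherwise they have no weak limit for a residual set of forcing terms in a ball of $L^2$.
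\vskip3mm
\noindent{\bf Key words:} Fractional operators, Cahn--Hilliard systems, Mosco convergence, error estimates, forward-backward diffusion.
\vskip3mm
\noindent{\bf AMS (MOS) Subject Classification:} 35K90, 35R11, 35B40, 49J45.
\end{abstract}

\section{Introduction}

In \cite{CGS19}, Colli, Gilardi and Sprekels developed a well-posedness theory for the system
\begin{equation}\label{Isys}
\dt\phi+A^{2r}\mu=0,\qquad \tau\dt\phi+B^{2\sigma}\phi+F'(\phi)=\mu+f,\qquad \phi(0)=\phi_0 .
\end{equation}
It describes phase separation in a domain $\Omega\subset\R^3$, with order parameter $\phi$, chemical potential $\mu$, forcing term $f$ and viscosity $\tau\ge0$. The operators $A$ and $B$ are nonnegative and selfadjoint in $L^2(\Omega)$. The standard potentials are
\begin{align}
F_{reg}(s)&=\tfrac14(s^2-1)^2,\label{reg}\\
F_{log}(s)&=(1+s)\ln(1+s)+(1-s)\ln(1-s)-c_1s^2\quad(|s|\le1),\\
F_{2obs}(s)&=-c_2s^2\quad(|s|\le1),\label{obs}
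\end{align}
where $c_1>1$, $c_2>0$, and the last two are $+\infty$ for $|s|>1$. If $P$ is the orthogonal projection on $\ker B$, the formal limit of \eqref{Isys} as $\sigma\searrow0$ is
\begin{equation}\label{Ilim}
\dt\phi+A^{2r}\mu=0,\qquad \tau\dt\phi+\phi-P\phi+F'(\phi)=\mu+f,\qquad \phi(0)=\phi_0 .
\end{equation}

The closest earlier result is \cite[Thm.~2.5]{CGS21}, which follows a similar analysis of a phase field system in \cite[Sect.~7]{CG}. It states that, for $\tau>0$, suitably chosen solutions converge weakly along a subsequence. The limit is shown to solve \eqref{Ilim} under an additional assumption: the domain of a fixed power of $B$ must be dense in energy for the convex part of $F$. For $\tau=0$, Akagi, Schimperna and Segatti \cite{ASS} obtained porous medium and fast diffusion equations in the limit, for power potentials and the integral fractional Laplacian. Linear heat flows of vanishing order are treated by variational convergence in \cite{CDKNP}. The logarithmic Laplacian appears as a first-order term for elliptic problems in \cite{CW,JSW}. For the related limit of a vanishing interfacial coefficient, convergence with a nonconvex potential and well-prepared data is proved in one dimension in \cite{BBMN}.

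In this paper we improve \cite[Thm.~2.5]{CGS21} in four ways.
\begin{itemize}
\item For $\tau>0$, the whole family converges strongly, with no density assumption (Theorem~\ref{Main}). The limit solves \eqref{Ilim} with a relaxed potential.
\item We characterize when the relaxation is trivial, and show that the formal limit can be wrong for each of \eqref{reg}--\eqref{obs} (Theorem~\ref{Ident}).
\item We prove an optimal error estimate, which is of order $\sigma$ under logarithmic regularity of $f$ (Theorem~\ref{Rate}).
\item For $\tau=0$ we prove convergence if $F(s)+s^2/2$ is convex, and disprove it otherwise (Theorems~\ref{Convex} and~\ref{Nonconvex}).
\end{itemize}

The first result rests on Attouch's stability theorem for gradient flows \cite{Att}. The counterexample in the second is in the spirit of von Neumann's theorem on operator domains with trivial intersection (see \cite{FW}). The third uses the idea of nonlinear interpolation \cite{Tar}, which was applied to \eqref{Ilim} in \cite{CGS21}. The last exploits phase mixtures and viscous approximations, both familiar from forward-backward diffusion \cite{Hol,Plo}.

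Section~\ref{STAT} contains the assumptions and statements. The four groups of results are proved, in the above order, in Sections~\ref{ASY}--\ref{NONV}.

\section{Statement of the problem and results}\label{STAT}

We adopt the framework of \cite{CGS21}. Let $\Omega\subset\R^3$ be a bounded, connected, smooth open set, let $T>0$, and put $Q:=\Omega\times(0,T)$ and $H:=L^2(\Omega)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $H$, and $\|\cdot\|_Q$ for the norm of $L^2(Q)$. Real numbers are identified with constant functions.

The operators $A$ and $B$ are unbounded, monotone and selfadjoint in $H$, with compact resolvents. Their eigenvalues, in nondecreasing order, are $\lambda_j$ and $\lambda_j'$, and $\{e_j'\}$ is an orthonormal eigenbasis of $B$. For $s>0$ we give $V_A^s:=D(A^s)$ and $V_B^s:=D(B^s)$ their graph norms, and set $V_A^{-s}:=(V_A^s)^*$. It is convenient to put
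\[
B^0:=I-P,\qquad V_B^0:=H,\qquad (\ln B)v:=\sum_{\lambda_j'>0}\ln\lambda_j'\,(v,e_j')\,e_j' .
\]
We fix $r,\sigma_0>0$, let $\sigma$ vary in $(0,\sigma_0)$, and assume throughout that
\begin{align}
&\text{either $\lambda_1>0$, or $\ker A$ is the space of constants and $1\in V_B^{\sigma_0}$;}\label{hpA}\\
&F=\hb+\hp,\quad \hb:\R\to[0,+\infty]\ \text{is convex and l.s.c.},\quad \hb(0)=0;\\
&\hp\in C^1(\R),\quad \pi:=\hp'\ \text{has Lipschitz constant }L_\pi,\quad \liminf_{|s|\to\infty}s^{-2}F(s)>0 .\label{hpF}
\end{align}
We set $\beta:=\partial\hb$ and $\Phi(v):=\iO\hb(v)\in[0,+\infty]$. The initial datum is always \emph{admissible}, meaning that
\begin{equation}\label{hp0}
\phi_0\in V_B^{\sigma_0},\qquad \Phi(\phi_0)<+\infty,\qquad m_0:=\mean\phi_0\in\operatorname{int}D(\beta)\ \text{ if }\lambda_1=0 .
\end{equation}
Up to decreasing $\sigma_0$, these are the assumptions made in \cite{CGS21} for well-posedness.

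Let $J:H\to[0,+\infty]$ be convex and l.s.c., $\tau\ge0$, and $f\in L^2(Q)$. A solution to problem $\cP(J,\tau,f)$ is a pair $(\phi,\mu)$ with
\[
\phi\in H^1(0,T;V_A^{-r})\cap L^2(Q),\qquad \tau\dt\phi\in L^2(Q),\qquad \mu\in L^2(0,T;V_A^r),
\]
such that $\phi(0)=\phi_0$ and, a.e.\ in $(0,T)$,
\begin{align}
&\langle\dt\phi,v\rangle+(A^r\mu,A^rv)=0\quad\text{for every }v\in V_A^r,\label{prima}\\
&\mu+f-\tau\dt\phi-\pi(\phi)\in\partial J(\phi).\label{seconda}
\end{align}
If $\tau>0$, then \eqref{prima} gives $\mu\in L^2(0,T;V_A^{2r})$. Systems \eqref{Isys} and \eqref{Ilim} correspond to
\[
J_\sigma(v):=\tfrac12\|B^\sigma v\|^2+\Phi(v)\qquad\text{and}\qquad J_{\rm f}(v):=\tfrac12\|B^0v\|^2+\Phi(v),
\]
with $J_\sigma=+\infty$ outside $V_B^\sigma$. For these choices, \eqref{seconda} is equivalent to the variational inequalities of \cite{CGS19,CGS21} (see \cite[Lem.~3.2]{CGS21}).

To describe the actual limit, we put $\cV:=\bigcup_{\sigma>0}V_B^\sigma$ and
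\begin{gather}
\Phi_B(v):=\inf\Bigl\{\liminf_{n\to\infty}\Phi(v_n):\ v_n\in\cV,\ v_n\to v\text{ in }H\Bigr\},\label{PhiB}\\
J_0(v):=\tfrac12\|B^0v\|^2+\Phi_B(v).\notag
\end{gather}
The functional $\Phi_B$ is the l.s.c.\ envelope of a convex functional, hence convex. Moreover, $\Phi_B\ge\Phi$, with equality on $\cV$.

\begin{theorem}\label{Main}
Let $\tau>0$ and let $f_\sigma\to f$ strongly in $L^2(Q)$ as $\sigma\searrow0$. Problems $\cP(J_\sigma,\tau,f_\sigma)$ and $\cP(J_0,\tau,f)$ have solutions, whose first components $\phi_\sigma$ and $\phi$ are unique. Let $\mathcal M$ be the set of all $\mu$ such that $(\phi,\mu)$ solves $\cP(J_0,\tau,f)$. Then, for every choice of the second components $\mu_\sigma$, the whole family satisfies
\begin{align}
&\phi_\sigma\to\phi\quad\text{strongly in }\HH,\label{c1}\\
&B^\sigma\phi_\sigma\to\phi-P\phi\ \text{ in }\CH,\qquad \Phi(\phi_\sigma)\to\Phi_B(\phi)\ \text{ uniformly on }[0,T],\label{c2}\\
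&\inf_{\mu\in\mathcal M}\|\mu_\sigma-\mu\|_{L^2(0,T;V_A^{2r})}\to0 .\label{c3}
\end{align}
\end{theorem}

\begin{remark}
If $\lambda_1>0$, then \eqref{prima} determines $\mu$. If $\Phi_B=\Phi$ and $\beta$ is single-valued, then \eqref{seconda} does. In both cases \eqref{c3} says that $\mu_\sigma\to\mu$ strongly.
\end{remark}

\begin{theorem}\label{Ident}
Let $\tau>0$, and exclude the trivial case $D(\hb)=\{0\}$.
\begin{itemize}
\item[\rm(i)] The limit $\phi$ is the first component of a solution to $\cP(J_{\rm f},\tau,f)$ for every admissible $\phi_0$ and every $f\in L^2(Q)$ if and only if $\Phi_B=\Phi$.
\item[\rm(ii)] We have $\Phi_B=\Phi$ if $C_c^\infty(\Omega)\subset\cV$, and also if $\sup_{s\in\R}\hb(s)/(1+s^2)<+\infty$.
\item[\rm(iii)] If this supremum is infinite, then for every $A$ there is an operator $B$ satisfying our assumptions such that $\Phi_B\ne\Phi$. For this $B$, we have $\phi_\sigma(t)=\phi_0$ for all $t$, $\sigma$, $f_\sigma$ and all admissible $\phi_0$.
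\end{itemize}
\end{theorem}

Hence the density assumption of \cite[Thm.~2.5]{CGS21} can be omitted for all $B$, while keeping the limit \eqref{Ilim}, exactly when $\hb$ is quadratically bounded. None of \eqref{reg}--\eqref{obs} has this property.

For the error estimates we assume that there are $\eta\in(0,1)$ and $\nu>0$ with
\begin{equation}\label{R}
V_A^r\subset H^\eta(\Omega),\qquad V_B^{\sigma_0}\subset H^\eta(\Omega)\subset V_B^\nu .
\end{equation}
The embeddings are continuous by the closed graph theorem, and they imply $\Phi_B=\Phi$. By interpolation, \eqref{R} holds for small $\eta$ and $\nu$ if $D(A)$ and $D(B)$ lie in $H^1(\Omega)$ and $H^k_0(\Omega)\subset D(B)$ for some $k$. This covers the usual elliptic boundary value problems. We define
\[
\omega_\sigma(f):=\Bigl(\sum_{\lambda_j'>1}\min\{1,\sigma\ln\lambda_j'\}^2\int_0^T|(f(t),e_j')|^2\,dt\Bigr)^{1/2}.
\]
This quantity tends to zero for every $f\in L^2(Q)$, and it is $O(\sigma)$ if and only if $(\ln B)f\in L^2(Q)$.

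\begin{theorem}\label{Rate}
In the situation of Theorem~\ref{Main}, assume \eqref{R}.
\begin{itemize}
\item[\rm(i)] There is a constant $C$, independent of $\sigma$, $f$ and $f_\sigma$, such that for $\sigma\le\nu/8$
\begin{equation}\label{rate}
\|\phi_\sigma-\phi\|_{\CH}\le C\bigl(\|f_\sigma-f\|_Q+\sigma(1+\|f\|_Q)+\omega_\sigma(f)\bigr).
\end{equation}
\item[\rm(ii)] Let $f_\sigma=f\in\LHe$. Suppose that $\phi$ takes its values in a compact subset of an open interval on which $F$ is of class $C^2$. Then $\phi_\sigma=\phi+\sigma\psi+o(\sigma)$ in $\CH$, where $\psi\in\HH$ is determined by the linear problem for $(\psi,\chi)$
\begin{equation}\label{lin}
\dt\psi+A^{2r}\chi=0,\quad \tau\dt\psi+B^0\psi+F''(\phi)\psi+2(\ln B)\phi=\chi,\quad\psi(0)=0 .
\end{equation}
\end{itemize}
\end{theorem}

Neither $\sigma$ nor $\omega_\sigma(f)$ can be improved in \eqref{rate}; see Remark~\ref{Opt}.

We turn to $\tau=0$. By \cite[Thm.~2.6]{CGS19}, problem $\cP(J_\sigma,0,f)$ has a solution if $f\in\HH$. As recalled in Section~\ref{NONV}, the map $f\mapsto\phi_\sigma$ extends uniquely to a Lipschitz continuous map
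\[
\cS_\sigma:L^2(Q)\to\CV\cap L^2(Q),
\]
and $\cS_\sigma f$ is the first component of every solution to $\cP(J_\sigma,0,f)$. We set
\[
G(s):=F(s)+\tfrac12s^2,\qquad \gamma(s):=\beta(s)+\pi(s)+s .
\]

\begin{theorem}\label{Convex}
Let $G$ be convex and $\ker B\subset V_A^r$. For $f\in\HH$, problem $\cP(J_0,0,f)$ has a solution, with a unique first component $\cS_0f$. The map $\cS_0$ extends to a continuous map from $L^2(Q)$ to $\CV$. If $f_\sigma\to f$ strongly in $L^2(Q)$, then
\[
\cS_\sigma f_\sigma\to\cS_0f\quad\text{strongly in $\CV$ and weakly in $L^2(Q)$}.
\]
If, in addition, \eqref{R} holds, $G(s)-\alpha s^2$ is convex for some $\alpha>0$, and $f\in\HH\cap\LHe$, then $\|\cS_\sigma f-\cS_0f\|_Q=O(\sigma)$.
\end{theorem}

\begin{theorem}\label{Nonconvex}
Let $G$ be nonconvex. Assume that $\ker B\subset\ker A$, $1\in V_B^{\sigma_0}$, $\Phi_B=\Phi$, and that for some $\alpha,C>0$
\begin{equation}\label{coer}
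gs\ge\alpha s^2-C\quad\text{whenever }g\in\gamma(s).
\end{equation}
Then there are a constant admissible datum $\phi_0$ and an open ball $\mathcal U\subset L^2(Q)$ such that, for every $f$ in a dense $G_\delta$ subset of $\mathcal U$, the family $\cS_\sigma f$ does not converge weakly in $L^2(Q)$ as $\sigma\searrow0$.
\end{theorem}

\begin{remark}
Let $A=B=-\Delta$ with Neumann conditions, or with Dirichlet conditions and $\sigma_0<1/4$, and let $F$ be one of \eqref{reg}--\eqref{obs}. The side conditions of both theorems then hold. So the nonviscous solutions converge for all data if and only if $G$ is convex. This is the case for $F_{reg}$, for $F_{log}$ exactly when $c_1\le3/2$, and for $F_{2obs}$ exactly when $c_2\le1/2$.

Since each $\cS_\sigma$ is continuous, Theorem~\ref{Nonconvex} also yields smooth $f_\sigma$, convergent in $L^2(Q)$, whose solutions have no weak limit. We do not decide whether this can happen for a single smooth $f$. We also claim no rate when $\tau=0$ and $G$ is convex but not uniformly convex.
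\end{remark}

In the proofs, $c$ stands for positive constants that may vary from line to line and do not depend on $\sigma$.

\section{Asymptotic analysis}\label{ASY}

This section contains the proof of Theorem~\ref{Main}. We first eliminate $\mu$. Let $\Pi$ be the orthogonal projection on $H_0:=(\ker A)^\perp$, and let $I_X$ be the indicator function of $X:=\phi_0+H_0$. Let $N$ be the inverse of $A^{2r}$ on $H_0$, extended by zero on $\ker A$. It is compact in $H$. We put
\[
M:=\tau I+N,\qquad \|v\|_*^2:=(Nv,v).
\]
On $H_0$, the norm $\|\cdot\|_*$ is equivalent to that of $V_A^{-r}$. For $\tau>0$, conditions \eqref{prima}--\eqref{seconda} mean that $\phi$ takes values in $X$ and that, for some $k\in L^2(0,T;\ker A)$,
\begin{equation}\label{mult}
\mu=k-N\dt\phi,\qquad h+k\in\partial J(\phi),\qquad\text{where }h:=f-M\dt\phi-\pi(\phi).
\end{equation}

\begin{lemma}\label{WP}
Let $\tau>0$ and let $\pi$ be any Lipschitz function. Let $J:H\to[0,+\infty]$ be convex, l.s.c., finite at $\phi_0$ and, if $\lambda_1=0$, finite at $m_0\pm\delta_0$ for some $\delta_0>0$. Then $\cP(J,\tau,f)$ is solvable for every $f\in L^2(Q)$. Its first component is the unique $\phi\in\HH$ with
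\begin{equation}\label{red}
f-M\dt\phi-\pi(\phi)\in\partial(J+I_X)(\phi)\ \text{ a.e.\ in }(0,T),\qquad\phi(0)=\phi_0 .
\end{equation}
For every $t\in[0,T]$,
\begin{equation}\label{energy}
\int_0^t(M\dt\phi,\dt\phi)+J(\phi(t))=J(\phi_0)+\int_0^t(f-\pi(\phi),\dt\phi).
\end{equation}
Solutions with forcing terms $f_1,f_2$ satisfy, with $c$ independent of $J$,
\begin{equation}\label{lip}
\|\phi_1-\phi_2\|_{\CH}\le c\,\|\Pi(f_1-f_2)\|_Q .
\end{equation}
Finally, if $\lambda_1=0$, every $k$ as in \eqref{mult} satisfies
\begin{equation}\label{kbound}
\pm\delta_0|\Omega|\,k\le J(m_0\pm\delta_0)+\|h\|\,\|m_0\pm\delta_0-\phi\|\quad\text{a.e.\ in }(0,T).
\end{equation}
\end{lemma}

\begin{proof}
Clearly \eqref{mult} implies \eqref{red}. Give $H_0$ the equivalent inner product $(M\cdot,\cdot)$. Then \eqref{red} says that $\phi-\phi_0$ solves the gradient flow of $J(\phi_0+\cdot)$ in this space, with the source $M^{-1}\Pi(f-\pi(\phi))$, which is Lipschitz continuous in $\phi$. Unique solvability and the chain rule \eqref{energy} are therefore classical \cite[Prop.~3.12, Thm.~3.6, Lem.~3.3]{Bre}. Monotonicity and the Gronwall lemma give \eqref{lip}. Testing \eqref{mult} by $m_0\pm\delta_0$ gives \eqref{kbound}.

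It remains to construct $k$ from \eqref{red} when $\lambda_1=0$. At almost every time, $\phi$ minimizes $J-(h,\cdot)$ on $X$. Call the minimum $E$. The convex function $s\mapsto\inf\{J(v)-(h,v):\iO v=s\}$ equals $E$ at $m_0|\Omega|$, which is interior to its domain. So its right derivative there,
\[
k=\inf\Bigl\{\frac{J(v)-(h,v)-E}{\iO(v-m_0)}:\ v\in D(J),\ \mean v>m_0\Bigr\},
\]
is finite and is a subgradient. This means that $h+k\in\partial J(\phi)$. Being an upper semicontinuous function of $(h,E)$, $k$ is measurable in time, and it is square integrable by \eqref{kbound}.
\end{proof}

By \eqref{hpA} and \eqref{hp0}, the lemma applies to $J_\sigma$, $J_0$ and $J_{\rm f}$ with a common $\delta_0$, and the values of these functionals at $\phi_0$ and $m_0\pm\delta_0$ are bounded uniformly in $\sigma$. From \eqref{energy} and the Gronwall lemma we obtain, for all of them,
\begin{equation}\label{apriori}
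\|\phi\|_{\HH}\le c\,(1+\|f\|_Q).
\end{equation}

\begin{lemma}\label{Mosco}
The following hold along every sequence $\sigma\searrow0$.
\begin{itemize}
\item[\rm(i)] Let $v_\sigma\to v$ weakly in $H$, with $J_\sigma(v_\sigma)$ bounded. Then $B^\sigma v_\sigma\to B^0v$ weakly in $H$ and $\liminf\Phi(v_\sigma)\ge\Phi_B(v)$.
\item[\rm(ii)] For $v\in D(J_0)$ there are $v_\sigma\to v$ strongly in $H$ with $J_\sigma(v_\sigma)\to J_0(v)$. One can take $v_\sigma=v$ if $v\in\cV$, and $v_\sigma\in X$ if $v\in X$.
\end{itemize}
In particular, $J_\sigma\to J_0$ and $J_\sigma+I_X\to J_0+I_X$ in the sense of Mosco.
\end{lemma}

\begin{proof}
In (i), $B^\sigma v_\sigma$ is bounded and $(B^\sigma v_\sigma,e_j')=(\lambda_j')^\sigma(v_\sigma,e_j')\to(B^0v,e_j')$ for each $j$. Also $\Phi(v_\sigma)=\Phi_B(v_\sigma)$, and $\Phi_B$ is weakly l.s.c.

If $v\in\cV$, then $B^\sigma v\to B^0v$ strongly by dominated convergence, so $J_\sigma(v)\to J_0(v)$. For general $v$, choose $v_n\in\cV$ with $v_n\to v$ and $\Phi(v_n)\to\Phi_B(v)$, and take $v_\sigma=v_{n(\sigma)}$ with $n(\sigma)\to\infty$ slowly enough. If $\lambda_1=0$ and $v\in X$, first replace $v_n$ by $(1-\theta_n)v_n+\theta_n(m_0\pm\delta_0)$, choosing the sign and $\theta_n\in[0,1]$ so that the mean value is $m_0$. Then $\theta_n\to0$, and the energies still converge, by convexity and \eqref{PhiB}.
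\end{proof}

\step{Uniform convergence}
We use the following result \cite[Thm.~3.74]{Att}. Let proper, convex, l.s.c.\ functionals $K_n$ on a Hilbert space $Y$ converge to $K$ in the sense of Mosco, let $u_0$ belong to all their domains and to that of $K$, and let $g_n\to g$ strongly in $L^2(0,T;Y)$. Then the solutions to $u_n'+\partial K_n(u_n)\ni g_n$, $u_n(0)=u_0$, converge uniformly on $[0,T]$ to the solution to $u'+\partial K(u)\ni g$, $u(0)=u_0$.

Let $\widetilde\phi_\sigma$ solve \eqref{red} with $J=J_\sigma$, with $\pi$ replaced by zero, and with the forcing term $f_\sigma-\pi(\phi)$. The quoted result, in $H_0$ with the inner product $(M\cdot,\cdot)$, gives $\widetilde\phi_\sigma\to\phi$ in $\CH$. Now $\widetilde\phi_\sigma$ also solves \eqref{red} with the original $\pi$ and the forcing term $f_\sigma+\pi(\widetilde\phi_\sigma)-\pi(\phi)$. Hence \eqref{lip} yields $\phi_\sigma\to\phi$ in $\CH$. By \eqref{apriori}, $\dt\phi_\sigma\to\dt\phi$ weakly in $L^2(Q)$.

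\step{Convergence of the energies}
Let $t_\sigma\to t$ in $[0,T]$, and write \eqref{energy} for $\phi_\sigma$ at the time $t_\sigma$. Its right-hand side tends to that for $\phi$ at the time $t$. Therefore
\begin{multline*}
\int_0^{t_\sigma}(M\dt\phi_\sigma,\dt\phi_\sigma)+\tfrac12\|B^\sigma\phi_\sigma(t_\sigma)\|^2+\Phi(\phi_\sigma(t_\sigma))\\
\longrightarrow\int_0^{t}(M\dt\phi,\dt\phi)+\tfrac12\|B^0\phi(t)\|^2+\Phi_B(\phi(t)).
\end{multline*}
By weak convergence and Lemma~\ref{Mosco}(i), the lower limit of each of the three terms is at least the corresponding term on the right. So each term converges. Taking $t_\sigma=T$ gives \eqref{c1}. The other two terms give $B^\sigma\phi_\sigma(t_\sigma)\to B^0\phi(t)$ strongly and $\Phi(\phi_\sigma(t_\sigma))\to\Phi_B(\phi(t))$. The same argument for fixed $\sigma\ge0$ shows that all these functions of time are continuous. Since $t_\sigma$ was arbitrary, \eqref{c2} follows.

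\step{Conclusion of the proof}
By \eqref{c1}, $N\dt\phi_\sigma\to N\dt\phi$ in $L^2(0,T;V_A^{2r})$. This is \eqref{c3} if $\lambda_1>0$. Let $\lambda_1=0$, and let $h_\sigma$ and $k_\sigma$ be as in \eqref{mult}. Every sequence $\sigma\searrow0$ has a subsequence along which $h_\sigma(t)\to h(t)$ in $H$ for a.a.\ $t$, with $\|h_\sigma\|$ dominated in $L^2(0,T)$. By \eqref{kbound}, $k_\sigma$ is dominated too.

Put $k_-:=\liminf k_\sigma$ and $k_+:=\limsup k_\sigma$, pointwise along this subsequence. At a fixed time, Lemma~\ref{Mosco} lets us pass to the limit in the subgradient inequality, which gives $h+k_\pm\in\partial J_0(\phi)$. Let $\widehat k_\sigma$ be the truncation of $k_\sigma$ to $[k_-,k_+]$. Subdifferentials are convex sets, so $\widehat k_\sigma-N\dt\phi\in\mathcal M$. By dominated convergence, $k_\sigma-\widehat k_\sigma\to0$ in $L^2(0,T)$. This proves \eqref{c3}.\qed

\section{The limiting problem}\label{LIM}

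In this section we prove Theorem~\ref{Ident} and a regularity estimate for the limit.

\step{Proof of Theorem~\ref{Ident}(i)}
Sufficiency is obvious. For necessity, take $\phi_0=0$ if $\lambda_1>0$, and let $\phi_0$ be any constant in $\operatorname{int}D(\beta)$ otherwise. The resolvent $\mathcal R:=(I+\partial(\Phi+I_X))^{-1}$ is Lipschitz continuous, and $\phi_0=\mathcal Ry_0$ for some $y_0$, since $\beta(\phi_0)\ne\emptyset$. Given $u=\mathcal Ry_1$, let $y$ be the affine path with $y(0)=y_0$ and $y(T)=y_1$, and define
\[
\phi:=\mathcal Ry,\qquad \xi:=y-\phi\in\partial(\Phi+I_X)(\phi),\qquad f:=M\dt\phi+B^0\phi+\xi+\pi(\phi).
\]
Then $\phi$ is the unique solution to \eqref{red} for $J_{\rm f}$. By assumption it also solves \eqref{red} for $J_0$, so that $\xi\in\partial(\Phi_B+I_X)(\phi)$. The chain rule for the two functionals gives
\[
\Phi(u)-\Phi(\phi_0)=\int_0^T(\xi,\dt\phi)=\Phi_B(u)-\Phi_B(\phi_0).
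\]
Thus $\Phi_B=\Phi$ on the domain of $\partial(\Phi+I_X)$.

For $v\in X\cap D(\Phi)$, the elements $v_\eps:=(I+\eps\partial(\Phi+I_X))^{-1}v$ lie in that domain, tend to $v$, and satisfy $\Phi(v_\eps)\le\Phi(v)$. Hence $\Phi_B=\Phi$ on $X$, which ends the proof if $\lambda_1>0$. If $\lambda_1=0$, we have equality at all functions with mean value in $\operatorname{int}D(\beta)$. For $v\in D(\Phi)$ and $\eps\in(0,1)$, the function $(1-\eps)v+\eps\phi_0$ is of this kind, by Jensen's inequality. Letting $\eps\searrow0$ and using convexity, we obtain $\Phi_B(v)\le\Phi(v)$.\qed

\step{Proof of Theorem~\ref{Ident}(ii)}
Setting a function equal to zero near $\partial\Omega$ and then mollifying it does not increase $\Phi$, by Jensen's inequality and $\hb\ge\hb(0)=0$. This proves the first claim. If $\hb$ is quadratically bounded, then $\Phi$ is continuous on $H$, and the second claim follows from the density of $\cV$.\qed

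\step{Proof of Theorem~\ref{Ident}(iii)}
Suppose that $\limsup_{s\to+\infty}\hb(s)/s^2=+\infty$. If this occurs only at $-\infty$, change the sign of $z_k$ below. Fix disjoint balls $\Omega_k\subset\Omega$, $k\ge1$. Choose $s_k>0$ and measurable sets $E_k\subset\Omega_k$ such that, with $z_k:=|E_k|^{-1/2}\chi_{E_k}$,
\[
\hb(s_k)\ge16^ks_k^2,\qquad |E_k|^{1/2}=4^{-k}/s_k,\qquad \|(I+A)^{-1/k}z_k\|\le4^{-k}.
\]
This is possible because, for fixed $k$, $z_k$ tends weakly to zero as $s_k\to\infty$ and $(I+A)^{-1/k}$ is compact. If $\Phi(u)<+\infty$, convexity gives $u\le s_k+s_k\hb(u)/\hb(s_k)$ a.e.\ in $\Omega$, where the last term is zero if $\hb(s_k)=+\infty$. Consequently,
\begin{equation}\label{spike}
(u,z_k)\le4^{-k}(1+\Phi(u)).
\end{equation}

Let $\{y_k\}$ be dense in the unit sphere of $H_0$, and define
\[
Wv:=v+\sum_{k\ge1}2^{-k}(v,y_k)\,z_k .
\]
The $z_k$ are orthonormal, so $\|W-I\|^2\le1/3$ and $W$ is invertible. The operator $B:=(W^{-1})^*AW^{-1}$, with domain $WD(A)$, is unbounded, monotone and selfadjoint, and has compact resolvent. Since $W$ is the identity on $\ker A$, \eqref{hpA} holds. By interpolation, $V_B^s=WV_A^s$ for $0<s\le1$.

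Now let $u\in\cV\cap D(\Phi)$, and write $u=Wv$ with $v\in V_A^s$ for some $s>0$. For $k\ge1/s$, \eqref{spike} gives
\[
2^{-k}(v,y_k)=(u,z_k)-(v,z_k)\le4^{-k}\bigl(1+\Phi(u)+\|(I+A)^sv\|\bigr).
\]
Hence $\|\Pi v\|=\limsup_k(v,y_k)\le0$, and $u=v\in\ker A$. So $\cV\cap D(\Phi)\subset\ker A$. It follows that $\Phi_B=+\infty$ outside $\ker A$, whereas $D(\Phi)$ contains nonconstant functions. It also follows that $\phi_\sigma(t)\in X\cap\ker A=\{\phi_0\}$.\qed

\medskip
The next lemma sharpens \cite[Thm.~2.11 and Rem.~4.4]{CGS21}, where boundedness in time is obtained with a loss of space regularity.

\begin{lemma}\label{Reg}
Assume \eqref{R} and $\tau>0$. If $f\in\LHe$, then the solution to $\cP(J_0,\tau,f)$ satisfies
\[
\|\phi\|_{L^\infty(0,T;H^\eta(\Omega))}\le c\,\bigl(1+\|f\|_{\LHe}\bigr).
\]
\end{lemma}

\begin{proof}
Since $\Phi_B=\Phi$, \eqref{mult} gives, for a.a.\ $x\in\Omega$, the differential inclusion
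\[
\tau\dt\phi+\phi+\beta(\phi)+\pi(\phi)\ni g+k,\qquad g:=f-N\dt\phi+P\phi,
\]
where $k$ depends only on time. Subtract the inclusions at two points $x$ and $y$. Monotonicity and the Gronwall lemma yield
\[
|\phi(x,t)-\phi(y,t)|^2\le c\,|\phi_0(x)-\phi_0(y)|^2+c\int_0^T|g(x,s)-g(y,s)|^2\,ds .
\]
Divide by $|x-y|^{3+2\eta}$ and integrate over $\Omega\times\Omega$. By \eqref{R}, $N$ and $P$ map $H$ boundedly into $H^\eta(\Omega)$, so \eqref{apriori} completes the proof.
\end{proof}

\section{Error estimates}\label{ERR}

Here we prove Theorem~\ref{Rate}. We start with two observations. First, $|\lambda^{2\sigma}-1|\le2\sigma|\ln\lambda|\max\{1,\lambda^{2\sigma}\}$ for $\lambda>0$. Hence, for $s>0$, $v\in V_B^s$ and $\sigma\le s/4$,
\begin{equation}\label{log}
\|(B^{2\sigma}-B^0)v\|\le C_s\,\sigma\|B^sv\|,\qquad \lim_{\sigma\searrow0}\sigma^{-1}(B^{2\sigma}-B^0)v=2(\ln B)v\ \text{ in }H .
\end{equation}
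Second, let $(\phi,\mu)$ solve $\cP(J_0,\tau,f)$, with $\tau\ge0$ and $\phi\in L^2(0,T;V_B^{2\sigma})$. Since $\Phi_B=\Phi$ on $V_B^\sigma$,
\begin{equation}\label{consist}
(\phi,\mu)\ \text{ solves }\ \cP\bigl(J_\sigma,\tau,f+(B^{2\sigma}-B^0)\phi\bigr).
\end{equation}

\step{Proof of Theorem~\ref{Rate}(i)}
Write $\phi[g]$ for the first component of the solution to $\cP(J_0,\tau,g)$. Let $R_\lambda$ be the spectral projection of $B$ associated with $(\lambda,+\infty)$, and put $\theta:=\nu/(2\sigma_0)$. For $g\in L^2(Q)$ and $\lambda\ge1$, the function $g_\lambda:=g-R_{\lambda^\theta}g$ has norm at most $c\lambda^{\nu/2}\|g\|_Q$ in $\LHe$, by \eqref{R}. So \eqref{lip} and Lemma~\ref{Reg} give
\begin{equation}\label{tail}
\begin{split}
\|R_\lambda\phi[g]\|_Q&\le\|\phi[g]-\phi[g_\lambda]\|_Q+\lambda^{-\nu}\|B^\nu\phi[g_\lambda]\|_Q\\
&\le c\,\|R_{\lambda^\theta}g\|_Q+c\,\lambda^{-\nu/2}(1+\|g\|_Q).
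\end{split}
\end{equation}

We choose $g:=f-R_\Lambda f$ with $\Lambda:=e^{1/\sigma}$. Then $\|f-g\|_Q\le\omega_\sigma(f)$, and $\phi[g]\in L^2(0,T;V_B^\nu)$ by Lemma~\ref{Reg}. From \eqref{consist} and \eqref{lip}, applied to both $J_\sigma$ and $J_0$, we get
\begin{equation}\label{split}
\|\phi_\sigma-\phi\|_{\CH}\le c\,\bigl(\|f_\sigma-f\|_Q+\omega_\sigma(f)+\|(B^{2\sigma}-B^0)\phi[g]\|_Q\bigr).
\end{equation}
Put $p(\lambda):=(\lambda^{2\sigma}-1)^2$. We treat the finitely many eigenvalues $\lambda_j'\le1$ by \eqref{apriori}, and the others by \eqref{tail}:
\begin{align*}
\|(B^{2\sigma}-B^0)\phi[g]\|_Q^2&\le c\,\sigma^2(1+\|f\|_Q)^2+\int_1^\infty p'(\lambda)\|R_\lambda\phi[g]\|_Q^2\,d\lambda\\
&\le c\,(1+\|f\|_Q)^2\Bigl(\sigma^2+\int_1^\infty p'(\lambda)\lambda^{-\nu}\,d\lambda\Bigr)\\
&\quad+c\sum_{1<\lambda_j'\le\Lambda}p\bigl((\lambda_j')^{1/\theta}\bigr)\int_0^T|(f,e_j')|^2 .
\end{align*}
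For $\lambda\ge1$ we have $0\le p'(\lambda)\le8\sigma^2\lambda^{4\sigma-1}\ln\lambda$. Since $4\sigma\le\nu/2$, the integral of $p'(\lambda)\lambda^{-\nu}$ is at most $c\sigma^2$. For $1<\lambda\le\Lambda$ we have $\sigma\ln\lambda\le1$, whence $p(\lambda^{1/\theta})\le c(\sigma\ln\lambda)^2$. So the sum is at most $c\,\omega_\sigma(f)^2$, and \eqref{split} gives \eqref{rate}.\qed

\step{Proof of Theorem~\ref{Rate}(ii)}
Set $\mathcal Lz:=M\dt z+B^0z+F''(\phi)z$. Problem \eqref{lin} amounts to
\[
\Pi\bigl(\mathcal L\psi+2(\ln B)\phi\bigr)=0,\qquad\psi(0)=0 .
\]
This is a linear differential equation in $H_0$ with bounded coefficients, and $(\ln B)\phi\in L^2(Q)$ by Lemma~\ref{Reg}. It has a unique solution $\psi\in H^1(0,T;H_0)$.

Let $z$ be a finite sum of products $a(t)b(x)$, with $a\in C^1([0,T])$, $a(0)=0$ and $b\in C_c^\infty(\Omega)\cap H_0$. For small $\sigma$, the values of $\phi+\sigma z$ stay in a compact subset of the interval where $F$ is $C^2$. Therefore $\phi+\sigma z$ solves \eqref{red} for $J_\sigma$ with the forcing term $f+\sigma\varrho_\sigma$, where
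\[
\varrho_\sigma:=M\dt z+B^{2\sigma}z+\frac{F'(\phi+\sigma z)-F'(\phi)}\sigma+\frac{(B^{2\sigma}-B^0)\phi}\sigma .
\]
By \eqref{log}, $\Pi\varrho_\sigma\to\Pi\mathcal L(z-\psi)$ in $L^2(Q)$. Hence \eqref{lip} yields
\[
\limsup_{\sigma\searrow0}\|\sigma^{-1}(\phi_\sigma-\phi)-\psi\|_{\CH}\le c\,\|z-\psi\|_{\HH}.
\]
By density, the right-hand side can be made arbitrarily small.\qed

\begin{remark}\label{Opt}
The corrector $\psi$ vanishes identically only if $\phi(t)$ stays in the finite-dimensional space $\{v\in D(\ln B):(\ln B)v\in\ker A\}$. Let $A=B=-\Delta$, with Dirichlet or Neumann conditions, and let $F$ be any of \eqref{reg}--\eqref{obs}. Choose $\phi_0\in C_c^\infty(\Omega)$ outside this space with $\max|\phi_0|<1$, and $f:=B^0\phi_0+F'(\phi_0)$. Then $\phi\equiv\phi_0$, and the error is exactly of order $\sigma$.

Next, keep these operators, and take $F(s)=s^2/2$, $\phi_0=0$ and $f_\sigma=f\in H$ independent of time. For $\lambda_j>1$, the equation for the $j$-th Fourier coefficient gives, with $M_j:=\tau+\lambda_j^{-2r}\le\tau+1$,
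\[
(\phi(T)-\phi_\sigma(T),e_j')=(f,e_j')\int_0^{T/M_j}e^{-2s}\bigl(1-e^{-(\lambda_j^{2\sigma}-1)s}\bigr)\,ds .
\]
Since $\lambda_j^{2\sigma}-1\ge2\sigma\ln\lambda_j$, the integral is at least $c\min\{1,\sigma\ln\lambda_j\}$. Thus $\|\phi_\sigma(T)-\phi(T)\|\ge c\,\omega_\sigma(f)$ for every $f\in H$. In this example the error is $O(\sigma)$ if and only if $f\in D(\ln B)$.
\end{remark}

\section{The nonviscous case}\label{NONV}

We begin with three facts used in both proofs. First, let $(\phi_i,\mu_i)$, $i=1,2$, satisfy \eqref{prima} with the regularity of a solution and the same initial datum. Expansion in eigenfunctions of $A$ shows that $w:=\phi_1-\phi_2$ satisfies
\begin{equation}\label{dual}
(\mu_1-\mu_2,w)=-\frac12\frac d{dt}\|w\|_*^2 .
\end{equation}

Second, if these pairs solve $\cP(J_\sigma,0,f_i)$ with $\sigma>0$ and $f_i\in L^2(Q)$, it follows that
\[
\frac12\frac d{dt}\|w\|_*^2+\|B^\sigma w\|^2\le L_\pi\|w\|^2+(f_1-f_2,w).
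\]
The compactness of $V_B^\sigma\subset H$ gives $(L_\pi+1)\|w\|^2\le\|B^\sigma w\|^2+C_\sigma\|w\|_*^2$. The Gronwall lemma then yields the properties of $\cS_\sigma$ stated in Section~\ref{STAT}.

Third, in the situation of Lemma~\ref{WP}, suppose that $f\in\HH$ and that $J(v)+\iO\hp(v)\ge\alpha_0\|v\|^2-C_0$ for all $v$, with $\alpha_0>0$. In \eqref{energy} we integrate the term containing $\pi$ exactly, and the term containing $f$ by parts. The Young inequality and the Gronwall lemma give
\begin{equation}\label{unif}
\tau\|\dt\phi\|_Q^2+\int_0^T\|\dt\phi\|_*^2+\|\phi\|_{\CH}^2\le C .
\end{equation}
Here $C$ is independent of $\tau$, and depends on $J$ only through $\alpha_0$, $C_0$ and a bound for $J(\phi_0)$.

\step{Proof of Theorem~\ref{Convex}}
The functional $\Psi(v):=\Phi_B(v)+\iO\hp(v)+\frac12\|v\|^2$ is the l.s.c.\ envelope of the restriction of $\iO G$ to $\cV$. Hence it is convex, and $\Psi(v)\ge\frac12\|v\|^2-c$. For $\sigma\ge0$ we put
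\[
q_\sigma(u,v):=(B^\sigma u,B^\sigma v)-(B^0u,v),
\]
so that $q_0=0$. From $\lambda^{2\sigma}-1\ge2\sigma\ln\lambda$ and $\ker B\subset V_A^r$ we have
\begin{equation}\label{qP}
q_\sigma(v,v)\ge-c\,\sigma\|v\|^2\quad(v\in V_B^\sigma),\qquad \|Pv\|\le c\,\|v\|_*\quad(v\in H_0).
\end{equation}
On $V_B^\sigma$, the convex functionals $J_\sigma$ and $\Psi$ differ by a G\^ateaux differentiable one. Comparing directional derivatives, we see that $h-\pi(u)\in\partial J_\sigma(u)$ if and only if $u\in V_B^\sigma$ and
\begin{equation}\label{VI}
q_\sigma(u,u-v)+\Psi(u)\le(h+Pu,u-v)+\Psi(v)\quad\text{for every }v\in V_B^\sigma .
\end{equation}

\step{Uniform estimates}
Let $(\phi,\mu)$ solve $\cP(J_\sigma,0,f)$, with $\sigma\ge0$ small. We use \eqref{VI} with $u=\phi$, $h=\mu+f$ and $v=\phi_0$, and set $w:=\phi-\phi_0$. By \eqref{log} and \eqref{qP}, $q_\sigma(\phi,w)\ge-c\sigma(1+\|w\|^2)$. With \eqref{dual}, written for $(\phi,\mu)$ and $(\phi_0,0)$, we obtain
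\[
\frac12\frac d{dt}\|w\|_*^2+\frac14\|\phi\|^2\le c\,(1+\|f\|^2+\|w\|_*^2).
\]
Hence $\|\phi\|_Q\le c(1+\|f\|_Q)$. For two solutions, we test each inequality \eqref{VI} by the other solution and add. Their difference $w$ satisfies
\begin{equation}\label{diff}
\frac12\frac d{dt}\|w\|_*^2\le c\,\sigma\|w\|^2+c\,\|w\|_*^2+(f_1-f_2,w).
\end{equation}
Consequently, if $\|f_i\|_Q\le R$, then
\begin{equation}\label{equi}
\|\phi_i\|_Q\le C_R,\qquad\sup_{[0,T]}\|\phi_1-\phi_2\|_*^2\le C_R\,(\sigma+\|f_1-f_2\|_Q).
\end{equation}
For $\sigma>0$, these bounds extend to $\cS_\sigma$ by continuity. For $\sigma=0$, they give uniqueness and, once existence is known, the continuous extension of $\cS_0$.

\step{Passage to the limit}
Let $f\in\HH$, and let $(\widetilde\phi_\sigma,\widetilde\mu_\sigma)$ solve $\cP(J_\sigma,\sigma,f)$, whose viscosity is $\sigma$. Then $\widetilde\phi_\sigma=\cS_\sigma\widetilde f_\sigma$, where $\widetilde f_\sigma:=f-\sigma\dt\widetilde\phi_\sigma$ tends to $f$ in $L^2(Q)$ by \eqref{unif}. Moreover, \eqref{unif}, \eqref{mult} and \eqref{kbound} bound $\widetilde\mu_\sigma$ in $L^2(0,T;V_A^r)$. Along a subsequence, by the Ascoli theorem,
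\begin{align*}
&\widetilde\phi_\sigma\to\phi\quad\text{strongly in $\CV$ and weakly in $H^1(0,T;V_A^{-r})\cap L^2(Q)$},\\
&\widetilde\mu_\sigma\to\mu\quad\text{weakly in }L^2(0,T;V_A^r).
\end{align*}
Also $P\widetilde\phi_\sigma\to P\phi$ strongly in $L^2(Q)$, by \eqref{qP}. The limit satisfies \eqref{prima} and the initial condition.

Fix $v\in\cV\cap D(\Phi)$, multiply \eqref{VI} for $\widetilde\phi_\sigma$ by a bounded nonnegative function of time, and integrate. The term containing $q_\sigma$ has a nonnegative lower limit, by \eqref{log} and \eqref{qP}. The term containing $\Psi(\widetilde\phi_\sigma)$ is weakly l.s.c. The right-hand side converges, because each product has one strongly convergent factor. Hence
\[
\Psi(\phi)\le(\mu+f+P\phi,\phi-v)+\Psi(v)\quad\text{a.e.\ in }(0,T).
\]
The set $\{(v,\Psi(v)):v\in\cV\cap D(\Phi)\}$ is separable, so the exceptional set of times can be taken independent of $v$. By \eqref{PhiB}, the inequality extends to all $v\in H$. Thus $(\phi,\mu)$ solves $\cP(J_0,0,f)$, and by uniqueness the whole family $\widetilde\phi_\sigma$ tends to $\cS_0f$.

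Now let $f_\sigma\to f$ in $L^2(Q)$, with $f$ arbitrary. For $g\in\HH$ near $f$, the case just treated and \eqref{equi} give
\[
\limsup_{\sigma\searrow0}\ \sup_{[0,T]}\|\cS_\sigma f_\sigma-\cS_0g\|_*^2\le C_R\|f-g\|_Q .
\]
Letting $g\to f$ proves the convergence in $\CV$. The weak convergence follows from the first bound in \eqref{equi}.

Under the additional assumptions, $\mu+f+P\phi\in\partial G(\phi)$ a.e.\ in $Q$, and $(\partial G)^{-1}$ is Lipschitz continuous. So $\phi\in\LHe$, and \eqref{consist} holds with a perturbation of order $\sigma$, by \eqref{log}. Using $\Psi-\alpha\|\cdot\|^2$ in place of $\Psi$ adds $\alpha\|u-v\|^2$ to the left-hand side of \eqref{VI}, and hence $2\alpha\|w\|^2$ to that of \eqref{diff}. For small $\sigma$ this gives $\|w\|_Q\le c\|f_1-f_2\|_Q$, and the rate follows.\qed

\step{Proof of Theorem~\ref{Nonconvex}}
We flatten the nonmonotone part of $\gamma$ in two different ways. The two resulting evolutions stay apart, and each can be approximated by $\cS_\sigma$ after a small change of the forcing term. The Baire theorem then gives the result.

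Since $G$ is not convex, there are $s_1<s_2$ and $g_i\in\gamma(s_i)$ with $g_1>g_2$. We set
\[
\phi_0:=m:=\tfrac12(s_1+s_2),\qquad\delta:=\tfrac12(s_2-s_1).
\]
The graph of $\gamma$ is the continuous curve $(s(y),g(y))$, $y\in\R$, where $s(y):=(I+\beta)^{-1}y$ and $g(y):=y+\pi(s(y))$. By \eqref{coer}, $g(y)\to\pm\infty$ as $y\to\pm\infty$. For $\kappa\in(g_2,g_1)$, let $(a,\kappa)$ and $(b,\kappa)$ be the first and the last point of the curve at height $\kappa$. Then $a\le m-\delta$ and $b\ge m+\delta$. Let $\gamma_\kappa$ be the graph obtained by replacing the arc between these points with the horizontal segment.

Both $s$ and $g+L_\pi s$ are nondecreasing along the new curve, and their sum ranges over $\R$. So $\gamma_\kappa+L_\pi I$ is maximal monotone. Moreover, $g<\kappa$ before the segment and $g>\kappa$ after it. Together with \eqref{coer}, this gives, for some $\alpha'>0$ and all $g\in\gamma_\kappa(s)$,
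\begin{equation}\label{star}
(g-\kappa)(s-m)\ge\delta\,|g-\kappa|,\qquad (g-\kappa)(s-m)\ge\alpha'(s-m)^2-c .
\end{equation}

Fix $\kappa_0\in(g_2,g_1)$ and a nonzero two-valued function $z\in H_0$ such that $\kappa_0-z$ has its values in $(g_2,g_1)$. From now on, $\kappa$ is one of the two functions $\kappa_0$ and $\kappa_0-z$, so that $a$, $b$ and $\gamma_\kappa$ may depend on $x$. Let $\cD_\kappa$ be the set of pairs $(f,\phi)\in L^2(Q)\times\HH$ such that $\phi(0)=m$, $\phi$ takes values in $X$, and, for some $g\in L^2(Q)$,
\begin{equation}\label{flat}
g\in\gamma_\kappa(\phi)\ \text{ a.e.\ in }Q,\qquad N\dt\phi+g-f\in\ker A\ \text{ a.e.\ in }(0,T).
\end{equation}

\step{First step: the forcing terms of $\cD_\kappa$ are dense in $L^2(Q)$}
Let $j(x,\cdot)\ge0$ be the convex function that vanishes at $m$ and has the subdifferential $\gamma_\kappa-\kappa+L_\pi(\cdot-m)$. For $f\in\HH$ and $\tau>0$, apply Lemma~\ref{WP} with $J(v):=\iO j(x,v)$, with $-L_\pi(\cdot-m)$ in place of $\pi$, and with the forcing term $f-\kappa$. The solution $\phi^\tau$ satisfies $(f-\tau\dt\phi^\tau,\phi^\tau)\in\cD_\kappa$. By \eqref{star}, $j(x,s)-L_\pi(s-m)^2/2$ grows at least quadratically. So \eqref{unif} applies, and $\tau\dt\phi^\tau\to0$ in $L^2(Q)$ as $\tau\searrow0$.

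\step{Second step: the two evolutions stay apart}
Define
\[
\ell(v):=\int_Q\bigl(Nz+T\delta^{-1}\|z\|_\infty\,z\bigr)v,\qquad \ell_0:=\tfrac12T^2\|z\|^2>0 .
\]
Let $(f,\phi)\in\cD_\kappa$ with $\|f-\kappa_0\|_Q\le\eps\le1$, and put $v:=\phi-m$. Testing \eqref{flat} by $v$ gives
\begin{equation}\label{test}
\tfrac12\|v(t)\|_*^2+\int_0^t(g-\kappa,v)=\int_0^t(f-\kappa,v).
\end{equation}
In particular $\|v\|_Q\le c$, by \eqref{star}.

If $\kappa=\kappa_0$, then \eqref{test} yields $\|v(t)\|_*^2\le c\eps$. A sequence that is bounded in $L^2(Q)$ and tends to zero in $\CV$ tends to zero weakly in $L^2(Q)$. So $\ell(v)\to0$ as $\eps\searrow0$, uniformly with respect to the pair.

If $\kappa=\kappa_0-z$, then \eqref{test} and \eqref{star} yield $\delta\int_Q|g-\kappa|\le\int_Qzv+c\eps$. Testing \eqref{flat} by $z$, we find
\begin{align*}
(v(t),Nz)&=t\|z\|^2+\int_0^t(f-\kappa_0,z)-\int_0^t(g-\kappa,z)\\
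&\ge t\|z\|^2-\delta^{-1}\|z\|_\infty\int_Qzv-c\eps .
\end{align*}
Integration over $(0,T)$ gives $\ell(v)\ge\ell_0-c\eps$. Hence there is an open ball $\mathcal U$ centered at $\kappa_0$ such that, for $f\in\mathcal U$,
\begin{equation}\label{gap}
\ell(\phi-m)<\tfrac13\ell_0\ \text{ if }(f,\phi)\in\cD_{\kappa_0},\qquad \ell(\phi-m)>\tfrac23\ell_0\ \text{ if }(f,\phi)\in\cD_{\kappa_0-z}.
\end{equation}

\step{Third step: approximation}
We claim that, given $(f,\phi)\in\cD_\kappa$ and $\eps_0>0$, for all small $\sigma$ there is $f'\in L^2(Q)$ with
\begin{equation}\label{claim}
\|f'-f\|_Q<\eps_0,\qquad|\ell(\cS_\sigma f'-\phi)|<\eps_0 .
\end{equation}
We first replace the values of $\phi$ in $(a,b)$ by a fine mixture of $a$ and $b$. Fix $\eps\in(0,1/2)$. Let $\rho\ge0$ be smooth, $1$-periodic and supported in $\mathbb Z+(-\eps,\eps)$, with $\int_0^1\rho=1$. Let $\theta\in\HH$ be the truncation of $(\phi-a)/(b-a)$ to $[0,1]$, and set
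\[
u_n(x,t):=\phi(x,t)+\min\{1,t/\eps\}\,(b-a)\int_0^{\theta(x,t)}\bigl(\rho(nx_1-s)-1\bigr)\,ds .
\]
Where $\phi\notin(a,b)$, we have $u_n=\phi$. Elsewhere $u_n\in[a,b]$, and in fact $u_n\in\{a,b\}$ outside the set
\[
Z_n:=\bigl\{(x,t)\in Q:\ t<\eps\ \text{ or }\ \dist\bigl(nx_1,\{0,\theta(x,t)\}+\mathbb Z\bigr)<\eps\bigr\}.
\]
To restore the mean value, let $D_n:=\{x\in\Omega:nx_2\in\mathbb Z+(0,\eps)\}$ and define
\[
\psi_n:=u_n\ \text{ in }\Omega\setminus D_n,\qquad \psi_n:=m-d_n(t)\ \text{ in }D_n .
\]
Here $d_n:=0$ if $\lambda_1>0$, and $d_n:=|D_n|^{-1}\int_{\Omega\setminus D_n}(u_n-m)$ if $\lambda_1=0$. Then $\psi_n\in\HH$ takes values in $X$, and $\psi_n(0)=m$.

We use the Riemann--Lebesgue lemma in the following form. Let $h(x,y)$ be measurable in $x$, continuous and $1$-periodic in $y$, with $\sup_y|h(\cdot,y)|\in H$, and let $\chi$ be bounded, measurable and $1$-periodic. Then $h(x,nx_1)\chi(nx_2)$ tends weakly in $H$ to the product of the two averages over a period.

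The integral in the definition of $u_n$ and its derivative with respect to $\theta$ have zero average in the periodic variable. Hence $\chi_{\Omega\setminus D_n}\dt u_n(t)\to(1-\eps)\dt\phi(t)$ weakly in $H$ for a.a.\ $t$. Also $|\dt u_n|\le C_\eps(1+|\dt\phi|)$ and $|D_n|\to\eps|\Omega|$. Since $\iO\dt\phi=0$ if $\lambda_1=0$, it follows that $d_n'\to0$ a.e.\ and in $L^2(0,T)$, and that $d_n\to0$ uniformly. By the compactness of $N$ and dominated convergence,
\begin{equation}\label{osc}
N\dt\psi_n\to(1-\eps)N\dt\phi\ \text{ strongly},\qquad \psi_n\to(1-\eps)\phi+\eps m\ \text{ weakly in }L^2(Q).
\end{equation}
The Riemann--Lebesgue lemma, applied to a continuous majorant of the indicator function defining $Z_n$, also shows that $Z_n':=Z_n\cup(D_n\times(0,T))$ satisfies $\limsup_n|Z_n'|\le c\eps$.

Let $g$ be as in \eqref{flat}. Recall that $\gamma_\kappa(s)\subset\gamma(s)$ for $s\notin(a,b)$, that $g=\kappa$ where $\phi\in(a,b)$, and that $\kappa\in\gamma(a)\cap\gamma(b)$. So, for large $n$, the relation $g\in\gamma(\psi_n)$ can fail only at points of $Z_n'$ where $\psi_n\in[a,b]$. At these points we define $g_n\in\gamma(\psi_n)$ by means of a fixed bounded Borel selection of $\gamma$ on $[a,b]$. Elsewhere we put $g_n:=g$. Then $\|g_n-g\|_Q^2\le c\int_{Z_n'}(1+g^2)$. Let
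\[
f_n:=f+N\dt(\psi_n-\phi)+g_n-g .
\]
By \eqref{osc}, we can fix first $\eps$ and then $n$ so that $\|f_n-f\|_Q<\eps_0$ and $|\ell(\psi_n-\phi)|<\eps_0$.

Put $\mu_n:=g_n-P\psi_n-f_n$. Since $\ker B\subset\ker A$, \eqref{flat} gives $\mu_n+N\dt\psi_n\in\ker A$. Since $\Phi_B=\Phi$ and $g_n\in\gamma(\psi_n)$, we have $\mu_n+f_n-\pi(\psi_n)\in\partial J_0(\psi_n)$. Thus $(\psi_n,\mu_n)$ solves the \emph{viscous} problem $\cP(J_0,1,f_n+\dt\psi_n)$. By Theorem~\ref{Main}, the first components $\psi^\sigma$ of the solutions to $\cP(J_\sigma,1,f_n+\dt\psi_n)$ tend to $\psi_n$ strongly in $\HH$. Moving the viscous term to the right-hand side, we have
\[
\psi^\sigma=\cS_\sigma f'\qquad\text{with}\qquad f':=f_n+\dt\psi_n-\dt\psi^\sigma\to f_n\ \text{ in }L^2(Q).
\]
This proves \eqref{claim}.

\step{Conclusion of the proof}
For $i\ge1$, consider the sets
\begin{align*}
\mathcal O_i^-&:=\{f\in\mathcal U:\ \ell(\cS_\sigma f-m)<\tfrac13\ell_0\ \text{ for some }\sigma\in(0,\sigma_0/i)\},\\
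\mathcal O_i^+&:=\{f\in\mathcal U:\ \ell(\cS_\sigma f-m)>\tfrac23\ell_0\ \text{ for some }\sigma\in(0,\sigma_0/i)\}.
\end{align*}
They are open, because each $\cS_\sigma$ is continuous. They are dense in $\mathcal U$, by the first step, \eqref{gap} and \eqref{claim}. By the Baire theorem, the intersection of all of them is a dense $G_\delta$ subset of $\mathcal U$. Each of its elements satisfies
\[
\liminf_{\sigma\searrow0}\ell(\cS_\sigma f-m)\le\tfrac13\ell_0<\tfrac23\ell_0\le\limsup_{\sigma\searrow0}\ell(\cS_\sigma f-m),
\]
so $\cS_\sigma f$ has no weak limit in $L^2(Q)$.\qed

\begin{thebibliography}{99}

\bibitem{ASS}
G. Akagi, G. Schimperna, A. Segatti,
Fractional Cahn--Hilliard, Allen--Cahn and porous medium equations,
{\em J. Differential Equations} {\bf 261} (2016), 2935--2985.

\bibitem{Att}
H. Attouch,
``Variational Convergence for Functions and Operators'', Pitman, Boston, 1984.

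\bibitem{BBMN}
G. Bellettini, L. Bertini, M. Mariani, M. Novaga,
Convergence of the one-dimensional Cahn--Hilliard equation,
{\em SIAM J. Math. Anal.} {\bf 44} (2012), 3458--3480.

\bibitem{Bre}
H. Brezis,
``Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert'',
North-Holland, Amsterdam, 1973.

\bibitem{CW}
H. Chen, T. Weth,
The Dirichlet problem for the logarithmic Laplacian,
{\em Comm. Partial Differential Equations} {\bf 44} (2019), 1100--1139.

\bibitem{CG}
P. Colli, G. Gilardi,
Well-posedness, regularity and asymptotic analyses for a fractional phase field system,
{\em Asymptot. Anal.} {\bf 114} (2019), 93--128.

\bibitem{CGS19}
P. Colli, G. Gilardi, J. Sprekels,
Well-posedness and regularity for a generalized fractional Cahn--Hilliard system,
{\em Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.} {\bf 30} (2019), 437--478.

\bibitem{CGS21}
P. Colli, G. Gilardi, J. Sprekels,
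An asymptotic analysis for a generalized Cahn--Hilliard system with fractional operators,
{\em J. Evol. Equ.} {\bf 21} (2021), 2749--2778; arXiv:2007.04708.

\bibitem{CDKNP}
V. Crismale, L. De Luca, A. Kubin, A. Ninno, M. Ponsiglione,
The variational approach to $s$-fractional heat flows and the limit cases $s\to0^+$ and $s\to1^-$,
{\em J. Funct. Anal.} {\bf 284} (2023), 109851; arXiv:2107.13828.

\bibitem{FW}
P. A. Fillmore, J. P. Williams,
On operator ranges,
{\em Adv. Math.} {\bf 7} (1971), 254--281.

\bibitem{Hol}
K. H\"ollig,
Existence of infinitely many solutions for a forward backward heat equation,
{\em Trans. Amer. Math. Soc.} {\bf 278} (1983), 299--316.

\bibitem{JSW}
S. Jarohs, A. Salda\~na, T. Weth,
A new look at the fractional Poisson problem via the logarithmic Laplacian,
{\em J. Funct. Anal.} {\bf 279} (2020), 108732; arXiv:1910.12297.

\bibitem{Plo}
P. I. Plotnikov,
Passing to the limit with respect to viscosity in an equation with variable parabolicity direction,
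{\em Differential Equations} {\bf 30} (1994), 614--622.

\bibitem{Tar}
L. Tartar,
Interpolation non lin\'eaire et r\'egularit\'e,
{\em J. Funct. Anal.} {\bf 9} (1972), 469--489.

\end{thebibliography}

\end{document}
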